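Claude

*Autonomous unpublished manuscript*

# Conormal Modules, Canonical Modules, and Integral Dependence

**Abstract.** Let $I$ be an ideal in a regular local ring containing the rationals, and suppose that $I/I^2$ has finite injective dimension over the quotient ring. Holanda and Miranda-Neto asked whether $I$ must be a complete intersection. We show that if it is not, then at least half of the members of a suitable minimal generating set are integral over the product of $I$ and the maximal ideal. This gives an affirmative answer for homogeneous ideals generated in one degree, level algebras, seminormal rings, radical ideals whose square and symbolic square agree, ideals with fewer generators than twice their codimension, and all ideals of codimension at most 3. We do not settle the question in general.

## Introduction

*Definition.* Let $(Q,\mathfrak n,k)$ be a regular local ring, let $I$ be a nonzero proper ideal, and set $R=Q/I$. The *conormal module* of $I$ is the $R$-module $I/I^2$. The ideal $I$ is a *complete intersection* if it is generated by a regular sequence.

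Ferrand [1967] and Vasconcelos [1967] proved that $I$ is a complete intersection iff its conormal module is free. Vasconcelos conjectured that finite projective dimension is enough. This was proved for graded algebras of characteristic 0 by Avramov and Herzog [1994], and in general by Briggs [2022].

A complete intersection is Gorenstein, so its conormal module also has finite injective dimension. Holanda and Miranda-Neto [2022] raised the converse.

**Problem.** If $I/I^2$ has finite injective dimension over $R$, is $I$ a complete intersection?

By the theorem of Briggs, the point is to show that $R$ is Gorenstein. The closest earlier work is that of Gheibi and Kimura [2026]. Write $c$ for the codimension of $I$ and $\mu(I)$ for its minimal number of generators. They obtain an affirmative answer for licci ideals, for monomial ideals, for ideals with $\mu(I)\le c+2$, and under some other numerical hypotheses. For a normal domain $R$ they show that the canonical class is killed by $c+1$.

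Our main result, Theorem 2, is a restriction on all ideals satisfying the hypothesis of the Problem in equicharacteristic 0. If $r$ is the type of $R$, it shows that $I$ is generated by $\mu(I)/r$ elements together with elements integral over $\mathfrak nI$. In Sections 2 and 3 we deduce that, when $Q$ contains the rationals, the answer to the Problem is "yes" in each of the following cases:

- $c\le 3$;
- $\mu(I)<2c$, or $\mathfrak nI$ is integrally closed, or the fiber ring of $I$ is reduced;
- $I$ is quasihomogeneous, and either $I$ or the canonical module of $R$ is generated in a single degree;
- $R$ is generically Gorenstein (for instance reduced) and $I^{(2)}=I^2$;
- $R$ is seminormal.

The first three require no hypothesis at the minimal primes, so they include Artinian rings. They cover, for example, every algebra defined by quadrics.

These results fall short of a complete solution. They say nothing in positive or mixed characteristic, and in equicharacteristic 0 they leave two cases, of dimensions 0 and 1, which are described at the end of the paper.

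The proof of Theorem 2 combines two familiar devices. One is to interchange two elements of the canonical module, as Gheibi and Kimura do in their treatment of licci ideals. The other is to prove integral dependence by differentiating along arcs, as in the classical proof that a power series without constant term is integral over the product of the maximal ideal and its Jacobian ideal (see Huneke and Swanson [2006, §7.1]).

## 1. A criterion by integral dependence

Throughout the paper $Q$ contains the rationals. A bar over an ideal denotes its integral closure.

We recall some standard facts. Suppose that $I/I^2$ has finite injective dimension over $R$. Then $R$ is Cohen-Macaulay (Bruns and Herzog [1998, §9.6]). Let $\omega$ be its canonical module and let $r=\mu(\omega)$ be its type. By a theorem of Sharp [1972], the module $M=\operatorname{Hom}_R(\omega,I/I^2)$ has finite projective dimension, $\operatorname{Tor}^R_i(\omega,M)=0$ for $i>0$, and evaluation is an isomorphism
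$$
\omega\otimes_R M\cong I/I^2 .
$$
In particular $\mu(I)=r\mu(M)$. If $I/I^2$ is a maximal Cohen-Macaulay module, then it is a direct sum of copies of $\omega$, and $M$ is free.

If $r=1$, then $I/I^2\cong M$ has finite projective dimension, and $I$ is a complete intersection by Briggs [2022]. We shall use this without further comment, together with the fact that the hypothesis of the Problem localizes.

When $R$ is a domain, any two homomorphisms $\omega\to R$ are proportional. The following substitute needs no such assumption.

**Lemma 1.** *Let $R$ be a Cohen-Macaulay local ring with canonical module $\omega$, and let $S$ be an $R$-algebra. Suppose that some $R$-linear map $\omega\to S$ has a unit in its image. Then for all $R$-linear maps $\psi:\omega\to R$ and $\phi:\omega\to S$, and all $v,w\in\omega$, we have*
$$
\psi(v)\phi(w)=\psi(w)\phi(v).
$$

*Proof.* Choose $\phi_0:\omega\to S$ and $w_0\in\omega$ with $\phi_0(w_0)=1$. Since $\operatorname{End}_R(\omega)=R$, there is an element $e\in R$ such that $\psi(v)w_0=ev$ for all $v\in\omega$. Applying $\phi_0$ and $\phi$ to this identity, we obtain in $S$
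$$
\psi(v)=e\phi_0(v),\qquad \psi(w)\phi(w_0)=e\phi(w).
$$
Thus
$$
\psi(v)\phi(w)=\phi_0(v)\,e\phi(w)=\phi_0(v)\psi(w)\phi(w_0)=e\phi(w_0)\phi_0(v)\phi_0(w),
$$
and the last expression is symmetric in $v$ and $w$. ∎

In the next theorem $M$ need not have finite projective dimension.

**Theorem 2.** *Suppose that $R=Q/I$ is Cohen-Macaulay and that $I/I^2\cong\omega\otimes_RM$ for a finitely generated $R$-module $M$. For $v\in\omega$ and $m\in M$, let $f_{v,m}\in I$ be a representative of $v\otimes m$. There is a surjection of $R$-modules $\epsilon:\omega\to k$ such that*
$$
f_{v,m}\in\overline{\mathfrak nI}\qquad\text{for all } v\in\ker\epsilon \text{ and all } m\in M.
$$

*Proof.* The choice of representatives does not matter, because $I^2\subseteq\mathfrak nI$. Set $W=\omega\otimes k$ and $N=M\otimes k$, so that $I/\mathfrak nI=W\otimes_kN$.

We first treat the case where $Q=k[[x_1,\dots,x_n]]$ with $k$ algebraically closed. By an *arc* we mean a local $k$-algebra homomorphism $\gamma:Q\to V=L[[t]]$ such that $\gamma(I)\ne0$, where $L$ is any extension field of $k$. We shall attach a functional to each arc, and then show that its kernel does not depend on the arc.

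Fix an arc, and write
$$
IV=t^aV,\qquad \mathfrak nV=t^bV,\qquad F_{v,m}=\gamma(f_{v,m}).
$$
Here $a,b\geq 1$. Choose $w_0\in\omega$ and $m_0\in M$ such that $F_{w_0,m_0}$ has order exactly $a$. The ring $S=V/t^aV$ is an $R$-algebra. For each $m'\in M$ we have an $R$-linear map
$$
\omega\to S,\qquad v\mapsto t^{-a}F_{v,m'},
$$
and for $m'=m_0$ its image contains a unit. The partial derivative $\partial_i=\partial/\partial x_i$ induces an $R$-linear map $I/I^2\to R$, so for each $m\in M$ we also have an $R$-linear map
$$
\omega\to R,\qquad v\mapsto \partial_if_{v,m}.
$$
Lemma 1 now gives
$$
F_{w,m'}\,\gamma(\partial_if_{v,m})-F_{v,m'}\,\gamma(\partial_if_{w,m})\in t^{2a}V \tag{1}
$$
for all $v,w,m,m'$ and $i$.

Denote differentiation with respect to $t$ by a dot. The derivative of $\gamma(x_i)$ lies in $t^{b-1}V$. Multiplying (1) by it and summing over $i$, we get from the chain rule
$$
F_{w,m'}\dot F_{v,m}-F_{v,m'}\dot F_{w,m}\in t^{2a+b-1}V. \tag{2}
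$$

We use (2) twice. First set $h_v=F_{v,m_0}/F_{w_0,m_0}\in V$, and let $\epsilon_\gamma(v)\in L$ be its constant term. The map $\epsilon_\gamma:\omega\to L$ is $R$-linear, and $\epsilon_\gamma(w_0)=1$. Taking $w=w_0$ and $m=m'=m_0$ in (2), we see that $\dot h_v\in t^{b-1}V$. Since the characteristic is 0,
$$
h_v\equiv\epsilon_\gamma(v)\pmod{t^b}.
$$
Next consider
$$
\Delta=F_{w_0,m_0}F_{v,m}-F_{v,m_0}F_{w_0,m}.
$$
Its derivative is
$$
\dot\Delta=(F_{w_0,m_0}\dot F_{v,m}-F_{v,m_0}\dot F_{w_0,m})+(F_{v,m}\dot F_{w_0,m_0}-F_{w_0,m}\dot F_{v,m_0}),
$$
and both terms lie in $t^{2a+b-1}V$ by (2). Since $\Delta$ has no constant term, $\Delta\in t^{2a+b}V$. Dividing by $F_{w_0,m_0}$ and using the congruence for $h_v$, we obtain
$$
F_{v,m}\equiv\epsilon_\gamma(v)F_{w_0,m}\pmod{t^{a+b}} \tag{3}
$$
for all $v$ and $m$.

We claim that $\epsilon_\gamma$ takes its values in $k$. Let $\theta$ be a $k$-derivation of $L$, extended to $V$ by acting on coefficients. The chain rule holds for $\theta$, and $\theta(\gamma(x_i))\in t^bV$. Take $w=w_0$ and $m=m'=m_0$ in (1), multiply by $\theta(\gamma(x_i))$, and sum over $i$. This gives $\theta(h_v)\in t^bV$, so $\theta(\epsilon_\gamma(v))=0$. In characteristic 0 an element killed by every $k$-derivation of $L$ is algebraic over $k$, and the claim follows.

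To compare different arcs, let $X$ be the blowup of $\operatorname{Spec}Q$ along $I$, and let $Y$ be its closed fiber. Since $Q$ is normal, $Y$ is connected by Zariski's connectedness theorem. Writing $\mathbf P$ for the space of one-dimensional quotients, we have $Y\subseteq\mathbf P(W\otimes N)$.

Every arc lifts to $X$. The image of its closed point is the point of $Y$ defined by the functional
$$
v\otimes m\mapsto (t^{-a}F_{v,m})|_{t=0}.
$$
Every point $y\in Y$, closed or not, arises in this way. Indeed, the Noetherian local domain $\mathcal O_{X,y}$ is dominated by a discrete valuation ring, and the completion of that ring has a coefficient field containing $k$.

By (3), the functional above is the tensor product of $\epsilon_\gamma$ with a functional on $N$. Thus $Y_{\rm red}$ lies in the Segre variety $\mathbf P(W)\times\mathbf P(N)$. By the claim, the projection $Y_{\rm red}\to\mathbf P(W)$ takes every point to a closed point. It is therefore constant on each irreducible component, and hence constant. This shows that all the functionals $\epsilon_\gamma$ have the same kernel.

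Let $\epsilon$ be any one of them. If $v\in\ker\epsilon$, then (3) says that $\gamma(f_{v,m})\in\mathfrak nIV$ for every arc. Integral dependence over an ideal of $Q$ can be tested on the discrete valuation rings of the fraction field that dominate $Q$ (Huneke and Swanson [2006, §6.8]), and their completions give arcs. Thus $f_{v,m}\in\overline{\mathfrak nI}$.

It remains to remove the assumption on $Q$. Write $\widehat Q=k[[x_1,\dots,x_n]]$, let $k'$ be an algebraic closure of $k$, and set $Q'=k'[[x_1,\dots,x_n]]$. The extension $Q\to Q'$ is faithfully flat with closed fiber $k'$, so the hypotheses pass to $IQ'$. Let $U$ be the image of $IQ'\cap\overline{\mathfrak nIQ'}$ in $W\otimes N\otimes k'$, and set
$$
H=\{v\in W\otimes k'\mid v\otimes N\subseteq U\}.
$$
By the case already treated, $H$ contains a hyperplane. It is a proper subspace, since any arc shows that $IQ'$ is not integral over $\mathfrak nIQ'$. Thus $H$ is a hyperplane. It is stable under $\operatorname{Gal}(k'/k)$, so it is defined by a functional $\epsilon:W\to k$. Finally, faithful flatness gives $\overline{\mathfrak nIQ'}\cap Q=\overline{\mathfrak nI}$. ∎

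Recall that an ideal $J\subseteq I$ is a *reduction* of $I$ if $I\subseteq\overline J$. A reduction has the same radical as $I$, so it needs at least $c$ generators. A complete intersection has no reduction other than itself, because its generators are analytically independent.

**Corollary 3.** *In the situation of Theorem 2, choose $w\in\omega$ with $\epsilon(w)\neq0$. Let $J$ be the ideal generated by the elements $f_{w,m}$, where $m$ runs over a minimal generating set of $M$. Then $J$ is a reduction of $I$. In particular $\mu(M)\ge c$, and so $\mu(I)\ge rc$.*

*Proof.* We have $\omega=Rw+\ker\epsilon$, so $I\subseteq J+\overline{\mathfrak nI}$. If $V$ is a discrete valuation ring dominating $Q$, then $IV\subseteq JV+\mathfrak nIV$, whence $IV=JV$. ∎

## 2. Fitting ideals and codimension 3

In low codimension the two ends of a free resolution of $R$ determine each other closely. This gives an upper bound for the size of $I/I^2$ in terms of $\omega$, which conflicts with Corollary 3.

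Suppose that $R$ is Cohen-Macaulay of codimension 3, and set $\mu=\mu(I)$. The minimal resolution of $R$ has the form
$$
0\to Q^r\to Q^{\mu+r-1}\to Q^{\mu}\to Q .
$$
By the structure theorem of Buchsbaum and Eisenbud [1974], the ideal of minors of order $\mu-1$ of the middle map is the product of the ideals of maximal minors of the other two maps. The middle map presents $I$, and the transpose of the left hand map presents $\omega$. In terms of Fitting ideals over $Q$, this says that
$$
\operatorname{Fitt}_1(I)=I\cdot\operatorname{Fitt}_0(\omega). \tag{4}
$$

**Theorem 4.** *If $I$ has codimension at most 3 and $I/I^2$ has finite injective dimension, then $I$ is a complete intersection.*

*Proof.* If $c=1$, then $I$ is principal, since $R$ is Cohen-Macaulay. If $c=2$, then $\mu(I)=r+1$ by the Hilbert-Burch theorem. Since $r$ divides $\mu(I)$, we get $r=1$.

Suppose that $c=3$ and $r\ge2$. Set $n=\mu(M)$, so that $\mu(I)=nr$. We write $\beta_1$ for the first Betti number of an $R$-module.

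We first show that $\beta_1(\omega)\ge r$. Otherwise there would be an exact sequence $R^{r-1}\to R^r\to\omega\to0$. At each minimal prime of $R$ the modules $R$ and $\omega$ have the same length, so the first map is injective there. Since $R$ has no embedded primes, the map is injective. Then $\omega$ is a maximal Cohen-Macaulay module of finite projective dimension, hence free, and $r=1$.

Since $\omega$ and $M$ are Tor-independent, the tensor product of their minimal resolutions is the minimal resolution of $I/I^2$. On the other hand, the resolution of $R$ over $Q$ gives a presentation of $I/I^2$ with $nr$ generators and $nr+r-1$ relations. Thus
$$
nr+r\beta_1(M)\le n\beta_1(\omega)+r\beta_1(M)=\beta_1(I/I^2)\le nr+r-1 .
$$
It follows that $M$ is free, so $I/I^2\cong\omega^n$. By Corollary 3 we have $n\ge3$.

Let $V$ be a discrete valuation ring of the fraction field of $Q$ that dominates $Q$. Let $a$ and $s$ be the lengths of $V/IV$ and $\omega\otimes V$. The module $I\otimes V$ has rank 1, and by (4) its torsion submodule has length $a+s$. Reducing modulo $I$, we see that $(I/I^2)\otimes V$ has length at most $2a+s$. Thus $ns\le 2a+s$, and since $n\geq 3$ we get $s\le a$.

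However, $(\omega\otimes V)^n$ maps onto $IV/I^2V\cong V/IV$. Hence one of the cyclic summands of $\omega\otimes V$ has length at least $a$. There are $r\ge2$ nonzero cyclic summands, so $s>a$, a contradiction. ∎

## 3. Special cases

In this section we assume that $I/I^2$ has finite injective dimension. We keep the notation $\epsilon$, $w$, $J$ of Theorem 2 and Corollary 3.

### A. Conditions on the generators

The *fiber ring* of $I$ is $\bigoplus_j I^j/\mathfrak nI^j$. Its relation to the integral closure of $\mathfrak nI$ was studied by Hübl and Huneke [2001].

**Proposition 5.** *The ideal $I$ is a complete intersection if*
$$
\dim_k I/(I\cap\overline{\mathfrak nI})>\mu(I)/2 .
$$
*In particular this is so if $\mathfrak nI$ is integrally closed or the fiber ring of $I$ is reduced. It is also a complete intersection if $\mu(I)<2c$.*

*Proof.* By Theorem 2 the displayed dimension is at most $\mu(M)=\mu(I)/r$, so the inequality forces $r=1$. An element of $I\cap\overline{\mathfrak nI}$ has nilpotent image in the fiber ring, so either of the next two hypotheses gives $I\cap\overline{\mathfrak nI}=\mathfrak nI$. The last statement follows from the inequality $\mu(I)\ge rc$. ∎

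### B. Quasihomogeneous ideals

Let $Q$ be the localization at the origin of a polynomial ring over a field of characteristic 0, with strictly positive weights on the variables. Suppose that $I$ is generated by homogeneous polynomials. Then $\omega$ and $M$ are localizations of graded modules, and $I/\mathfrak nI=W\otimes N$ as graded vector spaces, where $W=\omega\otimes k$ and $N=M\otimes k$. The algebra $R$ is called *level* if $\omega$ is generated in a single degree.

**Theorem 6.** *If $I$ is quasihomogeneous, then the component of least degree of $W$ is one-dimensional. In particular, if $R$ is level or $I$ is generated in a single degree, then $I$ is a complete intersection.*

*Proof.* Let $d$ be the least degree of a nonzero form in $I$. The weighted order is a valuation on $Q$ that takes values at least $d+1$ on $\mathfrak nI$, and therefore also on $\overline{\mathfrak nI}$.

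Let $v\in\omega$ and $m\in M$ be nonzero homogeneous elements of least degree. Then $v\otimes m$ is a nonzero element of degree $d$ in $W\otimes N$. Thus $f_{v,m}$ has order $d$, and is not in $\overline{\mathfrak nI}$. By Theorem 2 we have $\epsilon(v)\neq0$. Hence $\epsilon$ is injective on the component of least degree of $W$, which proves the first statement.

If $R$ is level, it follows that $r=1$. If $I$ is generated in a single degree, then $W\otimes N$ is concentrated in one degree, so $R$ is level. ∎

### C. Symbolic squares and seminormal rings

Now suppose that $R$ is generically Gorenstein. Localizing the hypothesis, we see that $I$ is generically a complete intersection. We may then use the fact that $J$ agrees with $I$ wherever $I$ is a complete intersection. The proof of part (b) below is the argument of Cowsik and Nori [1976].

**Proposition 7.** *Suppose that $R$ is generically Gorenstein.*

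*(a) The element $w$ generates $\omega_{\mathfrak p}$ at every prime $\mathfrak p\supseteq I$ at which $I$ is a complete intersection.*

*(b) If $I/I^2$ is a maximal Cohen-Macaulay $R$-module, then $I$ is a complete intersection.*

*Proof.* At a prime as in (a) we have $J_{\mathfrak p}=I_{\mathfrak p}$. Thus $(\omega/Rw)_{\mathfrak p}\otimes M_{\mathfrak p}=0$. Since $M_{\mathfrak p}\ne0$, Nakayama's Lemma gives (a).

In case (b) the module $M$ is free, and localizing at a minimal prime shows that its rank is $c$. Thus $J$ is a complete intersection, and its associated primes are the minimal primes of $I$. The ideals $J$ and $I$ agree at these primes, so $J=I$. ∎

A one-dimensional reduced local ring is seminormal iff its maximal ideal is the Jacobson radical of its normalization.

**Proposition 8.** *If $R$ is a reduced seminormal ring of dimension 1, then $I$ is a complete intersection.*

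*Proof.* Let $\mathfrak m$ be the maximal ideal of $R$. By Proposition 7(a) we may write $\omega=Kw$, where $K$ is a fractional ideal containing $R$. It is generated by 1 and the elements $h\in K$ with $\epsilon(hw)=0$. It suffices to show that each such $h$ lies in $\mathfrak m$.

Let $V$ be the localization of the normalization of $R$ at a maximal ideal. It is a discrete valuation ring, and its fraction field is $L=R_{\mathfrak q}$ for a minimal prime $\mathfrak q$ of $I$. Since $M\otimes V$ has positive rank, there are an $R$-linear map $\theta:M\to V$ and an element $m\in M$ with $\theta(m)=1$. Consider the map
$$
I/I^2=Kw\otimes M\to L,\qquad gw\otimes m'\mapsto g\,\theta(m').
$$
The associated graded ring $\operatorname{gr}_I(Q)$ becomes a polynomial ring over $L$ after localization at $\mathfrak q$. Hence this map extends to an $R$-algebra homomorphism $\operatorname{gr}_I(Q)\to L$, which carries $I^j/I^{j+1}$ into $(KV)^j$.

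Suppose that $\epsilon(hw)=0$. By Theorem 2 the element $f=f_{hw,m}$ satisfies an equation
$$
f^j+a_1f^{j-1}+\dots+a_j=0,\qquad a_i\in\mathfrak n^iI^i .
$$
Read this equation in $I^j/I^{j+1}$ and map it to $L$. Since $f$ maps to $h$, we see that $h$ is integral over the fractional ideal $\mathfrak mKV$, and so $h\in\mathfrak mKV$.

It follows that $KV=V+\mathfrak mKV$, whence $KV=V$ and $h\in\mathfrak mV$. This holds for every $V$, so $h$ lies in the Jacobson radical of the normalization, which is $\mathfrak m$. ∎

**Theorem 9.** *Suppose that $R$ is generically Gorenstein, and that $R_{\mathfrak p}$ is reduced and seminormal for every height 1 prime $\mathfrak p$ of $R$ associated to $I/I^2$. Then $I$ is a complete intersection. In particular this holds if $R$ is generically Gorenstein and $I^{(2)}=I^2$, or if $R$ is reduced and seminormal.*

*Proof.* Let $\mathfrak p$ be a prime of $R$ of height 1. If it is not associated to $I/I^2$, then $(I/I^2)_{\mathfrak p}$ is maximal Cohen-Macaulay and Proposition 7(b) applies to the localization. Otherwise Proposition 8 applies. Thus $I$ is a complete intersection at every prime of $R$ of height at most 1.

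By Proposition 7(a), the map $R\to\omega$ sending 1 to $w$ is an isomorphism at all these primes. It is therefore injective. Since $R$ and $\omega$ are maximal Cohen-Macaulay, every associated prime of the cokernel has height at most 1. Hence the cokernel is zero and $R$ is Gorenstein. ∎

**Remark.** Suppose that the Problem has a negative answer in equicharacteristic 0. By Theorem 4 and the proof of Theorem 9, we may localize to obtain a counterexample of codimension at least 4 that is of one of two kinds:

- $R$ is Artinian and $I/I^2\cong\omega^n$ with $n\ge c$;
- $R$ has dimension 1 and is not seminormal, $I$ is generically a complete intersection, and $I^{(2)}\ne I^2$.

In both cases Theorem 2 supplies minimal generators of $I$ that are integral over $\mathfrak nI$. We have not been able to exclude either case.
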